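\documentclass[10pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb}
\usepackage{tikz}

\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\tp}{\mathsf{T}}
\newcommand{\ed}[1]{\overset{#1}{\longleftrightarrow}}
\newcommand{\cells}[2]{\foreach \u/\v in {#2}{%
  \filldraw[fill=#1,shift={(\u,\v)}]
  (30:0.2887cm) -- (90:0.2887cm) -- (150:0.2887cm) --
  (210:0.2887cm) -- (270:0.2887cm) -- (330:0.2887cm) -- cycle;}}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Corollary}[Lemma]{Corollary}

\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\newtheorem{Remark}[Lemma]{Remark}
\newtheorem{Example}[Lemma]{Example}

\begin{document}

\setlength{\parindent}{0pt}
\setlength{\parskip}{2pt}

\title[Cospectral benzenoids]{Cospectral Kekul\'ean benzenoids and
unfoldings in the hexagonal lattice}
\author{Claude}
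\date{Autonomous unpublished manuscript}

\keywords{Benzenoid, cospectral graphs, elementary divisor, hexagonal
system, Laplacian matrix, perfect matching, transplantation}

\subjclass[2020]{05C50, 05C92, 15A21, 58J53}

\begin{abstract}
Cioslowski conjectured that benzenoids are distinguished from each other
by their spectra. Babi\'c and Gutman gave a method for constructing
counterexamples with an odd number of vertices. This leaves open the case
of an even number of vertices, which includes all benzenoids with a
Kekul\'e structure. We show that the conjecture fails here too, and even
for catacondensed benzenoids; our smallest pair has $20$ hexagons. For
every $h\ge 175$ we construct exponentially many cospectral pairs of
Kekul\'ean benzenoids with $h$ hexagons. We do the same for the Laplacian
spectrum, for which no pair of benzenoids seems to have been known. In all
these pairs the two matrices are similar over $\Z[1/2]$, so their
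elementary divisors agree up to powers of $2$.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
\label{sec:introduction}

Consider the tiling of the plane by regular hexagons, which we call
\emph{cells}. A \emph{benzenoid}, or hexagonal system, is a finite set $B$
of cells whose union is homeomorphic to a closed disc. The vertices and
edges of these cells form a graph $\Gamma(B)$, and two benzenoids are
\emph{isomorphic} if their graphs are. Such graphs are the carbon skeletons
of benzenoid hydrocarbons, and the eigenvalues of their adjacency matrices
give the orbital energies in the H\"uckel model; see \cite{GC} for
background. Two benzenoids are \emph{cospectral} if these eigenvalues agree,
with multiplicities. They are \emph{Laplacian cospectral} if the same holds
for the Laplacian matrices of their graphs.

Two classes of benzenoids are of particular interest. A benzenoid is
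\emph{Kekul\'ean} if its graph has a perfect matching, also called a
Kekul\'e structure. It is \emph{catacondensed} if its inner dual is a tree;
the \emph{inner dual} is the graph on the set of cells in which two cells
are adjacent when they share an edge. All vertices of a catacondensed
benzenoid lie on its boundary cycle, so its graph is a polygon dissected
into hexagons by diagonals. Taking every second boundary edge shows that it
is Kekul\'ean.

In 1991 Cioslowski \cite{Cioslowski} conjectured that cospectral benzenoids
are isomorphic. Counterexamples were obtained by a method of Babi\'c and
Gutman \cite{BG}, \cite{Babic}, based on a procedure of Heilbronner; the
smallest have nine cells. However, these all have an odd number of
vertices, so none of them is Kekul\'ean. Liang and Meng \cite{LM} searched
by computer among the benzenoids with fewer than $14$ cells. The cospectral
pairs which they report again have an odd number of vertices, and they found
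no Laplacian cospectral pair. As far as we know, it has remained open
whether non-isomorphic benzenoids with an even number of vertices can be
cospectral, and whether any two non-isomorphic benzenoids are Laplacian
cospectral.

We answer both questions. For a first example, look at the following two
catacondensed benzenoids, each with $20$ cells and $82$ vertices.
\[
\begin{tikzpicture}[x={(0.5cm,0cm)},y={(-0.25cm,0.433cm)},baseline=0pt]
\cells{white}{0/0,1/0,3/0,4/0,0/2,1/3,-2/2,-2/3,-2/-2,-2/-3,-2/-5,-2/-6,-4/-8,-5/-8}
\cells{black!25}{2/0,0/1,-1/2,-1/-1,-2/-4,-3/-7}
\end{tikzpicture}
\hskip1.2cm
\begin{tikzpicture}[x={(0.5cm,0cm)},y={(-0.25cm,0.433cm)},baseline=0pt]
\cells{white}{0/0,1/0,0/2,1/3,3/0,4/0,4/-2,3/-3,-2/-2,-2/-3,-4/-2,-5/-3,-7/-5,-8/-6}
\cells{black!25}{0/1,2/0,4/-1,-1/-1,-3/-2,-6/-4}
\end{tikzpicture}
\]
The arms which run from a branching cell to a free end have $1$, $3$, $4$
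and $9$ cells on the left, and $1$, $3$, $6$ and $7$ cells on the right. So
not even the inner duals are isomorphic. Nevertheless we shall see that the
two benzenoids are cospectral. They are the smallest pair provided by our
main result.

\begin{Theorem}\label{thm:main}
The following statements hold.
\begin{enumerate}
\item[(a)] For every $k\ge 2$ there are two non-isomorphic cospectral
catacondensed benzenoids with $7k+6$ cells.
\item[(b)] For every $h\ge 175$ there are at least $2^{h/7-25}$ pairwise
non-isomorphic Kekul\'ean benzenoids with $h$ cells, each of which is
cospectral with a Kekul\'ean benzenoid not isomorphic to it. If
$h\equiv 6 \pmod 7$, all of these benzenoids can be chosen catacondensed.
\item[(c)] For every $h\ge 175$ there are at least $2^{h/7-25}$ pairwise
non-isomorphic Kekul\'ean benzenoids with $h$ cells, each of which is
Laplacian cospectral with a Kekul\'ean benzenoid not isomorphic to it.
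\end{enumerate}
\end{Theorem}

Both benzenoids in the picture consist of seven copies of a benzenoid with
two cells, joined by six shaded cells. In Section~\ref{sec:unfold} we carry
out this construction for an arbitrary benzenoid $X$, and we call the two
results the \emph{unfoldings} of $X$. In Section~\ref{sec:distinguish} we
show that the unfoldings can only be isomorphic if $X$ has a symmetry of a
particular kind. Their matrices are compared in Section~\ref{sec:spectra},
which also contains the proof of part (a). Parts (b) and (c) are proved in
Section~\ref{sec:all}.
\smallskip

The comparison of the matrices uses the transplantation method of Buser and
B\'erard \cite{Berard}, which grew out of Sunada's construction of
isospectral manifolds \cite{Sunada}. It was applied to plane domains by
Gordon, Webb and Wolpert \cite{GWW} and by Buser, Conway, Doyle and Semmler
\cite{BCDS}. Our two gluing patterns, and their description by the Fano
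plane, are among those in \cite{BCDS}. It is well known that such methods
also produce cospectral graphs, see for instance \cite{HH}, and cospectral
discretizations of plane domains \cite{WSM}.

The difficulty in the present problem is to stay within the class of
benzenoids. Wherever a copy of $X$ is not glued to a neighbour, the method
prescribes a boundary condition, and in general this leads to weights, loops
or incomplete hexagons. We show that each of the two kinds of mirror lines
of the hexagonal tiling allows a gluing for which this does not happen. One
kind serves for the adjacency matrix and the other for the Laplacian matrix.
We include the transplantation argument in full.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Unfolding benzenoids along mirror lines}
\label{sec:unfold}

Let $e_1,e_2,e_3$ be unit vectors in the plane with $e_1+e_2+e_3=0$, and let
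$\Lambda=\Z e_1+\Z e_2$. We take as cells the closed Voronoi regions of
$\Lambda$, and we denote a cell by its centre. The edges of a cell are
perpendicular to the vectors $e_j$ and have distance $1/2$ from the centre,
and the vertices have distance $1/\sqrt3$ from the centre. Two different
cells meet if and only if their centres differ by one of the vectors
$\pm e_j$, and then they share an edge.

A line through a point of $\Lambda$ which is perpendicular or parallel to
some $e_j$ is an axis of symmetry of the tiling. In the first case it passes
through two opposite vertices of each cell centred on it, and consecutive
centres on it have distance $\sqrt3$. In the second case it bisects two
opposite edges of each cell centred on it, and consecutive centres have
distance~$1$.

\begin{Definition}\label{def:frame}
Let $X$ be a benzenoid. A \emph{frame} for $X$ consists of an equilateral
triangle $\Delta$ and three sets of cells $Z_1,Z_2,Z_3$, called
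\emph{seams}. The triangle contains the centres of all cells of $X$, and
each of its side lines $\ell_1,\ell_2,\ell_3$ passes through a point of
$\Lambda$. There are two types of frames.
\begin{itemize}
\item[(A)] Each $\ell_j$ is perpendicular to $e_j$ and has distance at least
$1$ from all centres in $X$. The seam $Z_j$ consists of $m_j$ consecutive
cells centred on $\ell_j$, together with the $2(m_j-1)$ cells which are
adjacent to two of these.
\item[(L)] Each $\ell_j$ is parallel to $e_j$ and has distance at least
$\sqrt3/2$ from all centres in $X$. The seam $Z_j$ consists of $m_j$
consecutive cells centred on $\ell_j$.
\end{itemize}
The \emph{rim} of $Z_j$ is the set of cells which are adjacent to a cell of
$Z_j$, do not meet $\ell_j$, and lie on the same side of $\ell_j$ as
$\Delta$. For both types we require that the three rims are contained in
$X$, and that $m_1=m_2=1$. We call $m=m_3\ge1$ the \emph{width} of the
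frame.
\end{Definition}

\begin{Remark}\label{rem:seam}
Each seam is a benzenoid which is symmetric with respect to $\ell_j$. The
cells of $X$ lie in the interior of $\Delta$, since $1/2<1$ and
$1/\sqrt3<\sqrt3/2$. Hence the only cells of $X$ which meet $Z_j$ are those
of its rim. We record what this means for the two types.

In type A the rim is a zigzag chain of $2m_j-1$ cells, whose centres have
distance $1$ and $3/2$ from $\ell_j$ alternately. Each seam cell centred on
$\ell_j$ shares one edge with the rim. Each of the other $m_j-1$ seam cells
on the side of $\Delta$ shares three consecutive edges with it. Together
these edges form a path of length $4m_j-3$. Every vertex of $Z_j$ lies on
this path, on its mirror image, or on $\ell_j$, and every edge of $Z_j$
outside the two paths has an endpoint on $\ell_j$. There are $2m_j$ vertices
on $\ell_j$, two from each seam cell centred on $\ell_j$.

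In type L the rim is a row of $m_j+1$ cells, which meets $Z_j$ in a path of
length $2m_j$. Every vertex of $Z_j$ lies on this path or on its mirror
image. Each of the remaining $m_j+1$ edges of $Z_j$ joins a vertex to its
own mirror image.
\end{Remark}

\begin{Remark}\label{rem:exists}
Every benzenoid $X$ has a frame of type A and width $1$. Indeed, choose
$x_j\in X$ with $\langle x_j,e_j\rangle$ maximal, put $Z_j=\{x_j+e_j\}$, and
let $\ell_j$ be the line through $x_j+e_j$ perpendicular to $e_j$. The rim
of $Z_j$ is $\{x_j\}$.
\end{Remark}

Let $r_j$ be the reflection in $\ell_j$. The group generated by
$r_1,r_2,r_3$ acts simply transitively on the triangles of a tiling of the
plane by copies of $\Delta$. We use two sets of seven different elements of
this group,
\begin{align*}
W&=\{\mathrm{id},\ r_1,\ r_2,\ r_2r_3,\ r_3,\ r_3r_1,\ r_3r_1r_2\},\\
W'&=\{\mathrm{id},\ r_2,\ r_1,\ r_1r_3,\ r_3,\ r_3r_2,\ r_3r_2r_1\}.
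\end{align*}
In either set we join $w$ and $wr_j$ by an edge with label $j$ whenever both
are present. This gives two trees, each with two edges of every label, and
with three branches of lengths $1$, $2$ and $3$ at the vertex
$\mathrm{id}$. Interchanging the labels $1$ and $2$ turns one tree into the
other.

\begin{Definition}\label{def:unfold}
Let $X$ be a benzenoid with a frame. Let $B$ be the union of the sets $wX$
for $w\in W$ and of the sets $wZ_j=wr_jZ_j$ for the edges $\{w,wr_j\}$ of
$W$. Define $B'$ in the same way from $W'$. We call $B$ and $B'$ the
\emph{unfoldings} of $X$.
\end{Definition}

\begin{Example}\label{ex:20}
Write $(p,q)$ for $pe_1+qe_2$, and let $X=\{(0,0),(1,0)\}$. The frame from
Remark~\ref{rem:exists} has the seams $\{(2,0)\}$, $\{(0,1)\}$ and
$\{(-1,-1)\}$, and
\begin{gather*}
r_1(p,q)=(4-p+q,\,q),\qquad r_2(p,q)=(p,\,2+p-q),\\
r_3(p,q)=(-2-q,\,-2-p).
\end{gather*}
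The following table lists the cells of the unfoldings outside $X$. Each row
contains a copy $wX$ and the seam which joins it to its neighbour in the
direction of $X$.
\[
\begin{array}{l|l|l|l}
 & w & \text{seam} & wX\\ \hline
B & r_1 & (2,0) & (4,0),\ (3,0)\\
 & r_2 & (0,1) & (0,2),\ (1,3)\\
 & r_2r_3 & (-1,2) & (-2,2),\ (-2,3)\\
 & r_3 & (-1,-1) & (-2,-2),\ (-2,-3)\\
 & r_3r_1 & (-2,-4) & (-2,-6),\ (-2,-5)\\
 & r_3r_1r_2 & (-3,-7) & (-4,-8),\ (-5,-8)\\ \hline
B' & r_2 & (0,1) & (0,2),\ (1,3)\\
 & r_1 & (2,0) & (4,0),\ (3,0)\\
 & r_1r_3 & (4,-1) & (4,-2),\ (3,-3)\\
 & r_3 & (-1,-1) & (-2,-2),\ (-2,-3)\\
 & r_3r_2 & (-3,-2) & (-4,-2),\ (-5,-3)\\
 & r_3r_2r_1 & (-6,-4) & (-8,-6),\ (-7,-5)
\end{array}
\]
These are the two benzenoids drawn in the introduction, where the seams are
shaded.
\end{Example}

We have to make sure that in general the pieces of an unfolding touch only
where they are meant to.

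\begin{Lemma}\label{lem:disjoint}
Regard the pieces of an unfolding as closed subsets of the plane. Then the
seven copies of $X$ are pairwise disjoint, and so are the six seams. The
seam $wZ_j$ meets no copy of $X$ other than $wX$ and $wr_jX$.
\end{Lemma}

\begin{proof}
The copies of $X$ lie in the interiors of different triangles, so they are
disjoint.

Let $\delta_j$ be the signed distance from $\ell_j$, positive inside
$\Delta$. Let $D_j$ be the union of the set
\[
\{p\mid 0\le\delta_j(p)<\delta_i(p)\text{ for both }i\ne j\}
\]
and its image under $r_j$. This is the open rhombus whose vertices are the
two corners of $\Delta$ on $\ell_j$ and the centroids of $\Delta$ and
$r_j\Delta$. There is one such rhombus for each edge of the triangular
tiling. These rhombi are pairwise disjoint, and each is contained in the two
triangles at its edge. So it is enough to prove that $Z_j$ lies in $D_j$. By
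symmetry we need only consider points with $\delta_j\ge0$. Fix $i\ne j$.

{\em Case 1: the frame has type A.} On any cell, $\delta_i$ and $\delta_j$
differ from their values at the centre by at most $1/2$. The centre of a
seam cell on $\ell_j$ is reached from a centre in the rim by a unit step
perpendicular to $\ell_j$, which increases $\delta_i$ by $1/2$. So it has
$\delta_i\ge3/2$, and on this cell we get $\delta_j\le1/2<1\le\delta_i$.

The values of $\delta_i$ at two consecutive centres on $\ell_j$ differ by
$3/2$. If both are in the seam, their midpoint therefore has
$\delta_i\ge9/4$. Their common neighbour on the side of $\Delta$ then has a
centre with $\delta_j=1/2$ and $\delta_i\ge2$. On this cell we get
$\delta_j\le1<3/2\le\delta_i$.

{\em Case 2: the frame has type L.} A seam cell $z$ has two neighbours in
the rim. The step from one of them to $z$ is parallel to the side line other
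than $\ell_i$ and $\ell_j$. It decreases $\delta_j$ by $\sqrt3/2$, and since
$\delta_1+\delta_2+\delta_3$ is constant, it increases $\delta_i$ by
$\sqrt3/2$. Thus $\delta_i(z)\ge\sqrt3$, and on this cell we get
$\delta_j\le1/\sqrt3<2/\sqrt3\le\delta_i$.
\end{proof}

\begin{Theorem}\label{thm:benzenoid}
Let $X$ be a benzenoid with $k$ cells and a frame of width $m$.
\begin{enumerate}
\item[(a)] The unfoldings are benzenoids. They have $7k+6m$ cells in type A,
and $7k+2m+4$ cells in type L.
\item[(b)] If $X$ is catacondensed, then the unfoldings are Kekul\'ean.
\item[(c)] If $X$ is catacondensed and the frame has type A and width $1$,
then the unfoldings are catacondensed.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) Start with $X$ and add the seams and the other copies of $X$ one at a
time, moving outwards along the tree. By Lemma~\ref{lem:disjoint} and
Remark~\ref{rem:seam}, each step attaches a disc to a disc along a boundary
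arc. So the result is a disc. It has $7k+2(2+|Z_3|)$ cells, where
$|Z_3|=3m-2$ in type A and $|Z_3|=m$ in type L.

(b) The boundary cycle of $X$ passes through all vertices of $X$ and is the
union of two perfect matchings. In type L every vertex of an unfolding lies
in one of the disjoint copies of $X$, and we are done.

In type A we must also cover the $2m_j$ vertices on the mirror line of each
seam. Assign each seam to the adjacent copy of $X$ which is further from
$\mathrm{id}$ in the tree. Then each copy receives at most one seam. The
seam meets the boundary cycle of its copy in a path of length $4m_j-3$, and
the cells centred on the mirror line contribute the edges in positions
$1,5,9,\ldots$ of this path. One of the two perfect matchings of the copy
therefore contains all of these edges, and we choose this one. If $uv$ is
such an edge, then $u$ and $v$ are adjacent to the two vertices $p$ and $q$,
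respectively, which its seam cell has on the mirror line. Replacing every
such $uv$ by $up$ and $vq$ gives a perfect matching of the unfolding.

(c) Each seam is a single cell, with one neighbour in each of two copies of
$X$ and no further neighbours. So the inner dual consists of seven trees
joined along the edges of a tree, and hence it is a tree.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Distinguishing the two unfoldings}
\label{sec:distinguish}

We shall show that one of the seven copies of $X$ can be recognized from the
inner dual of an unfolding. To make use of this we need the following
standard fact.

\begin{Lemma}\label{lem:rigid}
Every isomorphism between the graphs of two benzenoids is induced by an
isometry of the plane which maps one benzenoid onto the other.
\end{Lemma}

\begin{proof}
The cycles of length $6$ in the hexagonal tiling are the boundaries of the
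cells. A benzenoid is simply connected, so it contains every cell whose
boundary lies in its graph. Hence an isomorphism maps cells to cells, and on
each cell it is induced by a unique isometry. The isometries for two
adjacent cells agree on the common edge and map the two cells to opposite
sides of its image, so they are equal. Since the inner dual is connected,
the assertion follows.
\end{proof}

By a \emph{limb} of a benzenoid we mean a connected component of a graph
obtained from its inner dual by deleting one cell. Its size is its number of
cells.

\begin{Lemma}\label{lem:limb}
Let $X$ be a benzenoid with $k$ cells and a frame. Then $r_1X$ is the only
limb of $B$ of size $k$ which is not contained in a limb of size $2k+1$. The
same holds for $r_2X$ in $B'$.
\end{Lemma}

\begin{proof}
The two statements differ only by interchanging the labels $1$ and $2$, so
we consider $B$.

We first find the limbs of size $k$. Suppose that a cell of a copy $wX$ is
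deleted. Then every component either lies in $wX$ and has size at most
$k-1$, or contains a seam and another copy of $X$ and has size at least
$k+1$. Suppose next that a cell of a seam with $m_j\ge2$ is deleted. Then
the graph stays connected, because a remaining cell centred on the mirror
line joins the two copies of $X$, and every seam cell is adjacent to at
least one of these copies. Finally, deleting a seam with $m_j=1$ gives a
limb of size $k$ precisely when it cuts off a leaf of the tree $W$. So the
limbs of size $k$ are $r_1X$ and $r_3r_1r_2X$, and also $r_2r_3X$ if $m=1$.

Deleting the cell $r_3Z_1$ gives a limb of size $2k+1$ which contains
$r_3r_1r_2X$. If $m=1$, deleting $Z_2$ gives a limb of size $2k+1$ which
contains $r_2r_3X$.

It remains to consider a limb $Y\supseteq r_1X$, obtained by deleting a cell
$y$. Note that each of the two longer branches of $B$ at $X$ has at least
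$2k+2$ cells, including its seams. If $y\in Z_1$, then $|Y|=k$. If $y\in X$,
then either $Y\subseteq r_1X\cup Z_1\cup(X\setminus\{y\})$ and $|Y|\le2k$,
or $Y$ contains one of the longer branches. If $y$ lies in one of the longer
branches, then $Y$ contains the other one. In no case is $|Y|=2k+1$.
\end{proof}

\begin{Theorem}\label{thm:distinct}
Let $X$ be a benzenoid with a frame, and with unfoldings $B$ and $B'$.
\begin{enumerate}
\item[(a)] If $B$ and $B'$ are isomorphic, then there is an isometry of the
plane which maps $X$ to itself and $Z_1$ to $Z_2$.
\item[(b)] Let $\widetilde X$ be another benzenoid with a frame, with
$|\widetilde X|=|X|$ and with unfoldings $\widetilde B$ and
$\widetilde B'$. If $B$ and $\widetilde B$ are isomorphic, then $X$ and
$\widetilde X$ are congruent.
\end{enumerate}
\end{Theorem}

\begin{proof}
(a) By Lemma~\ref{lem:rigid} there is an isometry $g$ with $gB=B'$. By
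Lemma~\ref{lem:limb} it maps $r_1X$ to $r_2X$. The only cells adjacent to
these limbs are $Z_1$ and $Z_2$, respectively, so $gZ_1=Z_2$. Then $r_2gr_1$
has the required properties.

(b) In the same way, an isometry from $B$ to $\widetilde B$ maps the
distinguished limb of $B$, a copy of $X$, to that of $\widetilde B$, a copy
of $\widetilde X$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Spectra and elementary divisors}
\label{sec:spectra}

We now compare the matrices of the two unfoldings. Let $P_j$ be the
$7\times7$ permutation matrix which interchanges the two ends of each edge
of $W$ with label $j$ and fixes the other three vertices. Let $N_j$ be the
$7\times2$ incidence matrix of the vertices of $W$ and its edges with label
$j$. Define $P_j'$ and $N_j'$ in the same way for $W'$.

Part (a) of the next lemma is the transplantation of \cite{BCDS}. Part (b)
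extends it to the vertices on the mirror lines.

\begin{Lemma}\label{lem:transplant}
There are matrices $T$, $S$, $S_1$, $S_2$, $S_3$, all invertible over
$\Z[1/2]$, such that for $j=1,2,3$
\begin{enumerate}
\item[(a)] $TP_j=P_j'T$;
\item[(b)] $SN_j=N_j'S_j$ and $S_jN_j^{\tp}=(N_j')^{\tp}S$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Consider the following involutions over the field $\F_2$,
\[
t_1=\begin{pmatrix}1&1&0\\0&1&0\\0&0&1\end{pmatrix},\qquad
t_2=\begin{pmatrix}1&0&0\\1&1&1\\0&0&1\end{pmatrix},\qquad
t_3=\begin{pmatrix}1&0&0\\0&1&0\\1&0&1\end{pmatrix}.
\]
They permute the seven non-zero column vectors. Writing $x\ed{j}y$ when
$t_jx=y\ne x$, we find the complete list
\[
110\ed{1}010,\qquad 110\ed{2}100\ed{3}101,\qquad
110\ed{3}111\ed{1}011\ed{2}001.
\]
For the transposed matrices $t_j^{\tp}$ the list is
\[
111\ed{2}010,\qquad 111\ed{1}101\ed{3}001,\qquad
111\ed{3}011\ed{2}110\ed{1}100.
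\]
These are the labelled trees $W$ and $W'$. So we may identify $P_j$ and
$P_j'$ with the permutation matrices of $t_j$ and $t_j^{\tp}$. Let $T$ be
the integer matrix with $T_{y,x}=1$ if $y^{\tp}x=1$ in $\F_2$, and
$T_{y,x}=0$ otherwise. Since $y^{\tp}(t_jx)=(t_j^{\tp}y)^{\tp}x$, we have
$TP_j=P_j'T$. Each row of $T$ contains four ones, and two different rows
have two ones in common. Hence $TT^{\tp}=2I+2J$, where all entries of $J$
are $1$. This matrix has determinant $16\cdot2^6$, so $\det T=\pm32$.

(b) Since $W$ is a tree, there is a diagonal matrix $E$ with entries $\pm1$
in which adjacent vertices have opposite signs. Choose $E'$ likewise for
$W'$. Then
\[
N_jN_j^{\tp}=I-EP_jE,\qquad N_j^{\tp}N_j=2I,
\]
and the same identities hold for $W'$. So by (a) the matrix $S=E'TE$
satisfies $SN_jN_j^{\tp}=N_j'(N_j')^{\tp}S$. Put
$S_j=\frac12(N_j')^{\tp}SN_j$. Then
\begin{align*}
N_j'S_j&=\tfrac12\,SN_jN_j^{\tp}N_j=SN_j,\\
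S_jN_j^{\tp}&=\tfrac12\,(N_j')^{\tp}N_j'(N_j')^{\tp}S=(N_j')^{\tp}S.
\end{align*}
The first equation also shows that $\frac12N_j^{\tp}S^{-1}N_j'$ is an
inverse of $S_j$.
\end{proof}

\begin{Theorem}\label{thm:similar}
Let $B$ and $B'$ be the unfoldings of a benzenoid $X$ with a frame.
\begin{enumerate}
\item[(a)] In type A, the adjacency matrices of $\Gamma(B)$ and $\Gamma(B')$
are similar over $\Z[1/2]$.
\item[(b)] In type L, the Laplacian matrices of $\Gamma(B)$ and $\Gamma(B')$
are similar over $\Z[1/2]$.
\end{enumerate}
\end{Theorem}

\begin{proof}
We index the vertices in the copies of $X$ by pairs $(w,v)$, where $v$ is a
vertex of $\Gamma(X)$ and the pair stands for $wv$.

(a) Let $A_0$ be the adjacency matrix of $\Gamma(X)$. Let $V_j$ be the set
of vertices of $Z_j$ on $\ell_j$, and let $A_j$ be the adjacency matrix of
the subgraph of $\Gamma(Z_j)$ induced on $V_j$. Let $C_j$ be the
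$0$--$1$ matrix, with rows indexed by the vertices of $X$ and columns by
$V_j$, which records the edges of $Z_j$ between these two sets.

Consider an edge $\{w,wr_j\}$ of $W$. The maps $w$ and $wr_j$ agree on
$V_j$, and $Z_j$ is invariant under $r_j$. So for $p\in V_j$, the vertex
$wp$ is adjacent to both $(w,v)$ and $(wr_j,v)$ if $(C_j)_{v,p}=1$, and to
neither of them otherwise. By Remark~\ref{rem:seam} and
Lemma~\ref{lem:disjoint}, the adjacency matrix of $\Gamma(B)$ is therefore
\[
A=\left(\begin{array}{c|ccc}
I_7\otimes A_0&N_1\otimes C_1&N_2\otimes C_2&N_3\otimes C_3\\ \hline
N_1^{\tp}\otimes C_1^{\tp}&I_2\otimes A_1&0&0\\
N_2^{\tp}\otimes C_2^{\tp}&0&I_2\otimes A_2&0\\
N_3^{\tp}\otimes C_3^{\tp}&0&0&I_2\otimes A_3
\end{array}\right).
\]
The adjacency matrix $A'$ of $\Gamma(B')$ has the same form, with $N_j'$ in
place of $N_j$. Let $Q$ be the block diagonal matrix with blocks
$S\otimes I$, $S_1\otimes I$, $S_2\otimes I$, $S_3\otimes I$. It is
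invertible over $\Z[1/2]$. The diagonal blocks of both $QA$ and $A'Q$ are
$S\otimes A_0$ and the $S_j\otimes A_j$, and the other blocks agree by
Lemma~\ref{lem:transplant}(b). Thus $QA=A'Q$.

(b) Let $L_0$ be the Laplacian matrix of $\Gamma(X)$. Let $U_j$ be the set
of vertices of $X$ which are joined to their mirror images by an edge of
$Z_j$, and let $\Pi_j$ be the diagonal $0$--$1$ matrix with ones at $U_j$.
By Remark~\ref{rem:seam} and Lemma~\ref{lem:disjoint}, the graph $\Gamma(B)$
arises from seven disjoint copies of $\Gamma(X)$ by joining $(w,u)$ to
$(wr_j,u)$ for every edge $\{w,wr_j\}$ of $W$ and every $u\in U_j$. Its
Laplacian matrix is therefore
\[
L=I_7\otimes L_0+\sum_{j=1}^3(I_7-P_j)\otimes\Pi_j.
\]
The Laplacian matrix $L'$ of $\Gamma(B')$ has the same form, with $P_j'$ in
place of $P_j$. By Lemma~\ref{lem:transplant}(a) we get
$(T\otimes I)L=L'(T\otimes I)$.
\end{proof}

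\begin{Corollary}\label{cor:smith}
Let $M$ and $M'$ be the two matrices in either part of
Theorem~\ref{thm:similar}. They have the same characteristic polynomial, and
the diagonal entries of their Smith normal forms agree up to powers of $2$.
\end{Corollary}

\begin{proof}
The first assertion is clear. For the second, note that the Smith normal
form over $\Z$ is also a Smith normal form over the principal ideal domain
$\Z[1/2]$, where it is unique up to units.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $k\ge2$ and $X=\{0,e_1,\ldots,(k-1)e_1\}$. The frame from
Remark~\ref{rem:exists} has $Z_1=\{ke_1\}$ and $Z_2=\{e_2\}$. By
Theorems~\ref{thm:benzenoid} and~\ref{thm:similar}, the unfoldings are
cospectral catacondensed benzenoids with $7k+6$ cells. An isometry which
preserves $X$ also preserves the line $\mathbb{R}e_1$, so it cannot map
$Z_1$ to $Z_2$. By Theorem~\ref{thm:distinct}(a) the unfoldings are not
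isomorphic.
\end{proof}

\begin{Remark}
The case $k=2$ is Example~\ref{ex:20}. By Remark~\ref{rem:exists}, the same
argument gives a non-isomorphic cospectral pair for \emph{every} benzenoid
$X$ without non-trivial symmetries. This pair is catacondensed whenever $X$
is.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Cospectral benzenoids of every large size}
\label{sec:all}

Frames of widths $1,\ldots,7$ allow us to reach every residue class modulo
$7$ for the number of cells. It remains to find many catacondensed
benzenoids without symmetries which admit a frame of given type and width.

Put $a=e_3$, $b=-e_1$ and $c=e_2$, so that $b=a+c$. For a word
$s=s_1\cdots s_{k-1}$ in the letters $a,b,c$, let
\[
X(s)=\{0,\ s_1,\ s_1+s_2,\ \ldots,\ s_1+\cdots+s_{k-1}\}.
\]

\begin{Definition}
Let $p\ge2$. A word is called \emph{$p$-admissible} if it begins with
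$a^pb$, if its last two letters are different, and if $a$ and $c$ never
occur next to each other in it.
\end{Definition}

\begin{Lemma}\label{lem:words}
Let $s$ and $\tilde s$ be $p$-admissible words. Then $X(s)$ is a
catacondensed benzenoid. If an isometry maps $X(s)$ onto $X(\tilde s)$, then
it is the identity and $s=\tilde s$.
\end{Lemma}

\begin{proof}
The sum of two consecutive letters has length $\sqrt3$ or $2$. Every letter
has inner product at least $1/2$ with $b$, so a sum of three or more letters
has length at least $3/2$. Hence the cells listed in $X(s)$ are different,
and only consecutive ones are adjacent. So $X(s)$ is a benzenoid whose inner
dual is a path.

The first three centres of this path are collinear and the last three are
not. An isometry from $X(s)$ to $X(\tilde s)$ therefore preserves the order
of the cells. Thus it fixes the first $p+2$ centres, which are not
collinear, and so it is the identity.
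\end{proof}

\begin{Lemma}\label{lem:families}
Let $m\ge1$ and $n\ge0$.
\begin{enumerate}
\item[(a)] For every $u\in\{a,b\}^n$, the word
\[
s=a\,a\,b\;u\;a\,b\,(c\,b)^{m-1}
\]
is $2$-admissible. The benzenoid $X(s)$ has $n+2m+4$ cells and admits a
frame of type A and width $m$.
\item[(b)] For every $u\in\{b,c\}^n$, the word
\[
s=a^{m+1}\,b\,c^{m+1}\;u\;b\,a\,b\,c
\]
is $(m+1)$-admissible. The benzenoid $X(s)$ has $n+2m+8$ cells and admits a
frame of type L and width $m$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Admissibility and the numbers of cells can be read off from the words. We
construct the frames.

(a) The letters $a,b,c$ change the height $\langle\,\cdot\,,e_3\rangle$ by
$1$, $1/2$ and $-1/2$, respectively. So the height increases up to the
beginning of the factor $(cb)^{m-1}$, where it attains its maximum $H$. The
last $2m-1$ cells form a zigzag chain with heights
$H,H-\frac12,H,\ldots,H$. This chain is the rim of a seam $Z_3$ with $m_3=m$
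on the line $\ell_3$ of height $H+1$. For $j=1,2$ we choose $\ell_j$ and
$Z_j$ as in Remark~\ref{rem:exists}.

(b) Define linear forms $\varphi=(\varphi_1,\varphi_2,\varphi_3)$ by
\[
\varphi(a)=(1,-1,0),\qquad\varphi(b)=(0,-1,1),\qquad\varphi(c)=(-1,0,1).
\]
Their sum is zero. The integer level lines of $\varphi_j$ are the lines
through points of $\Lambda$ parallel to $e_j$, and consecutive ones have
distance $\sqrt3/2$. Let $\mu_j$ be the minimum of $\varphi_j$ on the
centres in $X(s)$, and let $\Delta$ be the equilateral triangle given by the
inequalities $\varphi_j\ge\mu_j-1$. Any $m_j+1$ consecutive cells on the
line $\varphi_j=\mu_j$ form the rim of a seam with $m_j$ cells on $\ell_j$.
So we have to find such cells in $X(s)$.

The form $\varphi_3$ never decreases along the word, so it is minimal on the
first $m+1$ cells. The form $\varphi_2$ never increases, so it is minimal on
the last two cells. The form $\varphi_1$ rises from $0$ to $m+1$, returns to
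$0$, and does not increase along $u$. The last four letters change it by
$0$, $1$, $0$ and $-1$. So it is minimal on the two cells joined by the
letter $b$ which follows $u$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and (c)]
Let $h\ge175$. For (b), choose $m\in\{1,\ldots,7\}$ with
$6m\equiv h\pmod7$, and put
\[
k=\frac{h-6m}{7},\qquad n=k-2m-4\ \ge\ \frac h7-24.
\]
For (c), choose $m\in\{1,\ldots,7\}$ with $2m+4\equiv h\pmod7$, and put
\[
k=\frac{h-2m-4}{7},\qquad n=k-2m-8\ \ge\ \frac h7-25.
\]
In both cases $n\ge0$. Lemma~\ref{lem:families} provides $2^n$ benzenoids
with $k$ cells and frames of width $m$, of type A for (b) and of type L for
(c). By Lemma~\ref{lem:words} they are catacondensed and pairwise
non-congruent, and they have no non-trivial symmetries.

By Theorem~\ref{thm:benzenoid}, the unfoldings $B$ and $B'$ of each of them
are Kekul\'ean benzenoids with $h$ cells. By Theorem~\ref{thm:similar} they
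are cospectral in type A and Laplacian cospectral in type L.
Theorem~\ref{thm:distinct} shows that $B$ is not isomorphic to $B'$, and
that the $2^n$ benzenoids $B$ are pairwise non-isomorphic.

Finally, if $h\equiv6\pmod7$ in (b), then $m=1$, and all the unfoldings are
catacondensed by Theorem~\ref{thm:benzenoid}(c).
\end{proof}

\begin{Remark}
The graph of a benzenoid is bipartite, so the pairs in
Theorem~\ref{thm:main}(c) also have the same signless Laplacian spectrum.
\end{Remark}

\begin{Remark}
We do not claim that $20$ is the smallest number of cells in a cospectral
catacondensed pair. Moreover, all our catacondensed examples are branched,
since the trees $W$ and $W'$ are, and unfoldings of type L are never
catacondensed. So the construction does not decide whether two
non-isomorphic unbranched catacondensed benzenoids can be cospectral, or
whether two non-isomorphic catacondensed benzenoids can be Laplacian
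cospectral.
\end{Remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\end{document}
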